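\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\roman*)}

\theoremstyle{plain}
\newtheorem{itheo}{Theorem}
\newtheorem{icoro}[itheo]{Corollary}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{ques*}{Question}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{plan*}{Organisation of the article}
\newtheorem*{conv*}{Conventions \& notations}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Kb}{\bar{K}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\BdR}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
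\newcommand{\RR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\UN}{UN}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\GL}{GL}

\title{\textbf{Universal norms of algebraic cycles\\ in towers of varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider norm-compatible families of $p$-adic cycle classes in a tower of varieties over a $p$-adic field. When the tower is obtained by pulling back a subvariety of an Abelian variety along the powers of $p$, we prove that all such families come from torsion points. For the tower of non-split Cartan modular curves, we identify them with measures on a quaternionic double coset space, and show that Heegner points generate them. These results are analogues of the theorem of Coates and Greenberg, with a tower of varieties in place of a tower of fields. The proofs locate the points of the tower whose residue field has $p$-torsion in its Brauer group.
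\end{abstract}

{\noindent\small\textbf{Mathematics Subject Classification (2020)} --- Primary: 11R23; Secondary: 11G18, 11G25, 14C25, 14F22, 14G45.}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Fix a prime number $p$ and a finite extension $K$ of $\Qp$. This article is about the local Iwasawa theory of towers of algebraic varieties over $K$.

Let $A$ be an Abelian variety over $K$, and let $(K_n)$ be an increasing sequence of finite extensions of $K$. The inverse limit under the norm maps of the $p$-adic completions of the groups $A(K_n)$ is the module of \emph{universal norms}, whose study goes back to Mazur~\cite{Mazur}. Coates and Greenberg~\cite{CG} computed it when the completion of $\bigcup K_n$ is perfectoid. For instance, it vanishes if $A$ has good reduction of $p$-rank zero, and it has infinite rank if $A\neq0$ has good ordinary reduction. Perrin-Riou~\cite{PerrinRiou}, Berger~\cite{Berger} and Ponsinet~\cite{Pon20,Pon24} obtained results of the same kind for more general Galois representations.

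In these works the field grows and the variety is fixed. However, many of the norm-compatible families used in Iwasawa theory live in towers in which the variety grows, such as Howard's families of Heegner points~\cite{Howard} and Loeffler's families of special cycles~\cite{Loeffler}. One would like to know all the universal norms of such a tower.

By a \emph{tower} $X_\infty$ we mean a sequence $X_0\leftarrow X_1\leftarrow\cdots$ of proper $K$-schemes and finite morphisms. If $X_n$ is smooth of dimension $d$, let
\[
 \Cyc_m(X_n)\subset \HH^{2d-2m}(X_n,\Zp(d-m))
\]
be the $\Zp$-span of the classes of $m$-dimensional cycles (see \S\ref{ss:cycles} for singular schemes). This is the étale cohomology of $X_n$ over $K$, so it records Abel-Jacobi classes as well. For a smooth curve, $\Cyc_0(X_n)$ is the $p$-adic completion $\widehat{\Pic}(X_n)$ of the Picard group. The module of \emph{universal norms of $m$-cycles} is the limit under push-forward
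\[
 \UN_m(X_\infty)=\varprojlim_n\Cyc_m(X_n).
\]
A compatible sequence of points of the $X_n$, all defined over one finite extension of $K$, gives an obvious element of $\UN_0(X_\infty)$.

\begin{ques*}
Is there a theorem of Coates-Greenberg type for towers of varieties? In particular, when are the obvious universal norms the only ones?
\end{ques*}

Our main result answers this question for every subvariety of an Abelian variety, with no assumption on the reduction.

\begin{itheo}\label{th:main}
Let $X$ be a closed subvariety of an Abelian variety $A$ over $K$, and let $X_n=[p^n]^{-1}(X)$. Let $\Sigma$ be the set of closed points of $X$ which are torsion points of $A$ of order prime to $p$.
\begin{enumerate}
\item We have $\UN_m(X_\infty)=0$ for every $m\geq1$.
\item The $\Zp$-module $\UN_0(X_\infty)$ is finitely generated, and it is spanned by the classes of the points of $\Sigma$.
\item If $X$ is a smooth geometrically connected curve of genus at least $2$, then these classes form a basis:
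\[
 \Zp[\Sigma]\xrightarrow{\ \sim\ }\varprojlim_n\widehat{\Pic}(X_n).
\]
\end{enumerate}
\end{itheo}

Here a point $z\in\Sigma$ is lifted to the tower as $(p^{-n}z)_n$, the division being performed in the cyclic group generated by $z$. In terms of Kummer maps, as used by Coates and Greenberg, the case of curves reads as follows.

\begin{icoro}\label{co:kummer}
Let $X$ be a curve as in Theorem~\ref{th:main}~iii), embedded in its Jacobian by means of a rational point. Let $J_\infty$ be the direct limit of the Jacobians of the curves $X_n$. There is an exact sequence
\[
 0\to J_\infty(K)\otimes\Qp/\Zp\to \HH^1(K,J_\infty[p^\infty])\to(\Qp/\Zp)^{\#\Sigma-1}\to0.
\]
\end{icoro}

The \emph{index} $\ind(Y)$ of a $K$-variety $Y$ is the greatest common divisor of the degrees of its closed points. Taking degrees in Theorem~\ref{th:main} shows that zero-cycles on the coverings detect points of $X$.

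\begin{icoro}\label{co:index}
For every non-empty closed subvariety $X$ of $A$, we have
\[
 \sup_n v_p\big(\ind([p^n]^{-1}(X))\big)=\inf_{z\in\Sigma}v_p\big([K(z):K]\big).
\]
In particular, the left-hand side is finite if and only if $X$ contains a torsion point of order prime to $p$.
\end{icoro}

Our second result concerns modular curves. Let $N\geq3$ be prime to $p$, and let $\OO$ be the ring of integers of the unramified quadratic extension of $\Qp$. Let $X^{\mathrm{ns}}_n$ be the compactified modular curve over $K$ with full level $N$ and with level the non-split Cartan subgroup $(\OO/p^n)^\times\subset\GL_2(\Z/p^n)$. We assume that the residue field of $K$ contains $\mathbf{F}_{p^2}$, and that the supersingular elliptic curves with full level $N$ structure are defined over it together with their endomorphisms. Let $D$ be the quaternion algebra over $\mathbf{Q}$ ramified exactly at $p$ and $\infty$. Embed $\OO$ in $D_p$, and consider the profinite set
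\[
 S=D^\times\backslash(D\otimes\mathbf{A}_f)^\times/U(N)\,\OO^\times,
\]
where $U(N)$ is the principal congruence subgroup of level $N$ away from $p$.

\begin{itheo}\label{th:modular}
Canonical lifts of supersingular elliptic curves identify $S\sqcup S$ with $\varprojlim X^{\mathrm{ns}}_n(K)$, and induce an isomorphism
\[
 \Zp[[S\sqcup S]]\xrightarrow{\ \sim\ }\varprojlim_n\widehat{\Pic}(X^{\mathrm{ns}}_n).
\]
If $F$ is any imaginary quadratic field in which $p$ is inert, the right-hand side is topologically generated by the Heegner points attached to the orders of $F$ of conductor prime to $p$.
\end{itheo}

Finally, we bound the dimension of the cycles which can form a norm-compatible family in a tower of level structures. Let $\Gamma\subset\GL_{2g}(\Zp)$ be a closed subgroup with Zariski closure $\mathbf{G}$. For a $g$-dimensional subspace $W\subset\Kb^{2g}$, let $\mathbf{U}_W$ be the unipotent radical of its stabiliser. We put $c(\Gamma)=\max_W\dim(\mathbf{G}\cap\mathbf{U}_W)$.

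\begin{itheo}\label{th:level}
Let $X$ be smooth and proper over $K$. Let $A\to X$ be an Abelian scheme of relative dimension $g$ whose Kodaira-Spencer map is injective on every tangent space. Let $X_n$ be the quotient by $\Gamma$ of the scheme of bases of $A[p^n]$. Then $\UN_m(X_\infty)=0$ for every $m>c(\Gamma)$.
\end{itheo}

This applies to compact Shimura varieties of Hodge type of small enough level. For example, if $\Gamma$ lies in a torus, then only zero-cycles can form a non-zero norm-compatible family.

Limits of points of Jacobians along a geometric tower were studied by Hida~\cite{Hida}, for the ordinary part of the tower $X_1(Np^n)$. Theorem~\ref{th:modular} involves no ordinary projector. It resembles Rubin's conjecture on local units at inert primes, proved by Burungale, Kobayashi and Ota~\cite{BKO}, and the sign decomposition of~\cite{BKNO}. Heegner points on non-split Cartan curves are studied in~\cite{KP}, and the quaternionic set occurs as a fibre of the Hodge-Tate period map in the work of Howe~\cite{Howe}.

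For curves, Corollary~\ref{co:index} belongs to the circle of ideas around the $p$-adic section conjecture, of which a proof has recently been released~\cite{OpenAI}. The idea of producing points from line bundles of degree prime to $p$ on coverings is due to Mochizuki~\cite{Mochizuki}; see also Saïdi~\cite{Saidi}. The corollary involves only Abelian $p$-coverings and holds in all dimensions. It does not use that conjecture, and we do not derive the conjecture from it.

We outline the proof of Theorem~\ref{th:main}. As in Lichtenbaum's duality~\cite{Lichtenbaum}, we pair cycles with torsion étale classes. We then localise these classes on the inverse limit of the Berkovich spaces of the $X_n$. The problem becomes one about the Galois cohomology of the completed residue fields $M$ of this limit, most of which are transcendental over $K$.

A point $y$ of the tower has a canonical Galois-invariant lift $[y]\in A(\BdR^+)$. Its existence forces $M(\mu_{p^\infty})$ to have perfectoid completion, which settles the case $m\geq1$. It also leads to an alternative: either $\Br(M)[p]=0$, or the maximal ideal of $\BdR^+$ has no non-zero invariants. In the second case $[y]$ satisfies the equations of $X$. Differences of conjugates of $[y]$ are defined over Fontaine's ring $\mathbf{A}_{\mathrm{inf}}$, where they satisfy a difference equation for the Frobenius. A theorem of Hrushovski~\cite{Hrushovski}, in the form given by Pink and Rössler~\cite{PR}, then shows that $y$ lies on a translate of an Abelian subvariety contained in $X$. The cohomology of the tower above such a translate is easy to compute.

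\begin{plan*}
Section~\ref{s:lifts} collects known facts on lifts of points to $\BdR^+$. Section~\ref{s:cd} bounds the cohomological dimension of a residue field in terms of these lifts. Section~\ref{s:cover} treats the points of an Abelian variety which escape the best bound. Section~\ref{s:norms} relates residue fields to universal norms and proves the results stated above.
\end{plan*}

\begin{conv*}
Valuations are real-valued, with $v(p)=1$. We write $\Kb$ for an algebraic closure of $K$, $\Cp$ for its completion, $\pi$ for a uniformiser of $K$, and $k$ for its residue field, of order $q$.

The letter $M$ denotes a complete valued extension of $K$, and $C$ a completed algebraic closure of $M$ containing $\Cp$. We write $\GG_M$ for the absolute Galois group, $\cd_pM$ for its $p$-cohomological dimension, and $M^\cyc$ for the completion of $M(\mu_{p^\infty})$. We use freely the Ax-Sen-Tate theorem, and the fact that a Henselian field and its completion have the same absolute Galois group. Since $M$ is not formally real, $\GG_M$ is torsion free, so finite extensions do not change $\cd_pM$~\cite{Serre65}. If $M$ is perfectoid, then $\cd_pM\leq1$ by tilting~\cite[\S3]{Scholze12}.

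A \emph{coset} in an Abelian variety is a translate of an Abelian subvariety.
\end{conv*}

\section{Lifts of points to period rings}\label{s:lifts}

The material of this section is standard. We recall it over an arbitrary field $C$, in the form that we shall use.

\subsection{Period rings}

We refer to~\cite{FF}. The ring $\BdR^+=\BdR^+(C)$ is a complete discrete valuation ring and a $\Kb$-algebra, with residue map $\theta:\BdR^+\to C$ and fraction field $\BdR$. The group $\GG_M$ acts on it $K$-linearly, and the graded pieces of its filtration are the $C(j)$ for $j\geq0$. Its quotient $\B_j$ by the $j$-th power of the maximal ideal is a Banach $K$-algebra.

The local ring $R=\OO_K\otimes_{W(k)}W(\OO_{C^\flat})$ is a subring of $\BdR^+$, with bounded image in each $\B_j$. The map $\theta:R\to\OO_C$ is surjective. The ring $R$ is complete both for the kernel of $\theta$ and for the ideal $I=\theta^{-1}(\pi\OO_C)$. It has an $\OO_K$-linear automorphism $\varphi$ which induces the $q$-th power map on $R/\pi$. All these objects are functorial in $C$.

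\subsection{The obstruction to an invariant lift}

Let $X$ be a smooth $K$-variety, and let $x\in X(M)$. The lifts of $x$ to $X(\B_2)$ form a $\GG_M$-equivariant torsor under $T_xX\otimes_MC(1)$. We denote its class by
\[
 h_x\in T_xX\otimes_M\HH^1(M,C(1)).
\]
The space of affine functions on this torsor is the fibre at $x$ of Faltings's extension. The \emph{rank} of $h_x$ is its rank as a tensor, that is, the dimension of the $M$-span of its coordinates.

The class $h_x$ is functorial in $X$. For $X=\mathbf{G}_m$, the Teichmüller representative of a system of $p$-power roots of $x$ is a lift. Hence, if $T$ is an invertible function near $x$, then $\langle h_x,dT/T\rangle$ is the Kummer class of $T(x)$.

If $A\to X$ is an Abelian scheme, we have the Hodge-Tate sequence
\begin{equation}\label{eq:HT}
 0\to\Lie A_x\otimes_MC(1)\to T_p(A_x)\otimes_{\Zp}C\to\omega_{A_x^\vee}\otimes_MC\to0 .
\end{equation}

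\begin{prop}[Faltings, Scholze]\label{pr:KS}
Up to sign, the class of the extension~\eqref{eq:HT} of $C$-representations of $\GG_M$ is the image of $h_x$ under the Kodaira-Spencer map $T_xX\to\Hom(\omega_{A_x^\vee},\Lie A_x)$.
\end{prop}

For modular curves this is~\cite[Theorem~5]{Faltings}. In general it follows from the relative de Rham comparison theorem~\cite[Theorem~8.8]{Scholze13}. Indeed, a lift $\hat x\in X(\BdR^+)$ specialises the comparison isomorphism to a filtered isomorphism $T_p(A_x)\otimes\BdR\simeq\hat x^*\HH_1^{\mathrm{dR}}(A/X)\otimes\BdR$, whose graded piece of degree $0$ splits~\eqref{eq:HT}. The comparison isomorphism is horizontal, so moving $\hat x$ to first order by a tangent vector changes the splitting by the Kodaira-Spencer image of that vector.

\subsection{The universal cover of an Abelian variety}\label{ss:lift}

Let $Y$ be a $K$-variety. A subset of $Y(\B_j)$ is \emph{bounded} if it is a finite union of subsets $E\subset U(\B_j)$, where $U\subset Y$ is affine open and every regular function on $U$ is bounded on $E$. A bounded family in $\B_j$ whose image in $C$ stays away from $0$ has bounded inverses. Therefore the usual arguments~\cite[\S6.1]{SerreMW} apply: morphisms preserve bounded sets, and $Y(C)$ is bounded if $Y$ is proper. If $Y$ is smooth, finitely many steps of Newton's method lift a bounded subset of $Y(C)$ to a bounded subset of $Y(\B_j)$.

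Let $A$ be an Abelian variety over $K$, and put $\tilde A(C)=\varprojlim_{[p]}A(C)$. Given $y=(y_n)\in\tilde A(C)$, choose a bounded sequence of lifts $\hat y_n\in A(\B_j)$. The logarithm identifies the kernel of $A(\B_j)\to A(C)$ with a Banach space, in which the elements $p\hat y_{n+1}-\hat y_n$ are bounded. Thus $p^n\hat y_n$ converges to a lift of $y_0$, and the limit does not depend on the choices. Letting $j$ vary, we obtain the \emph{canonical lift}
\[
 \tilde A(C)\to A(\BdR^+),\qquad y\mapsto[y],
\]
as in~\cite{Colmez}. It is a homomorphism, it is functorial in $A$ and $C$, and it is unchanged by a finite extension of $K$. In particular, if all the $y_n$ lie in $A(M)$, then $[y]$ is fixed by $\GG_M$, and so $h_{y_0}=0$.

\section{Cohomological dimension of residue fields}\label{s:cd}

In this section we bound $\cd_pM$ in terms of $h_x$. Criteria for perfectoidness in terms of Faltings's extension, proved with Tate's normalised traces, are due to He~\cite[4.23]{He24}, \cite[9.7]{He25}. We give an elementary proof of the variant that we need.

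\subsection{Ramification in $\Zp$-extensions}

We assume here that $M$ contains a primitive $p$-th root of unity $\zeta$. For a cyclic extension $M'/M$ of degree $p$ with generator $\sigma$, we put
\[
 s(M'/M)=\inf_{f\neq0}\big(v(\sigma f-f)-v(f)\big),\qquad
 \delta(M'/M)=\inf_{f\neq0}\big(v(\Tr f)-v(f)\big),
\]
where $f$ runs through $M'$. A Kummer generator shows that $0\leq s\leq1/(p-1)$.

\begin{lemm}\label{le:degp}
We have $\delta=(p-1)s$. Moreover, for every $\varepsilon>0$ there is $u\in M'$ such that $\sigma u=\zeta u$ and $v(u-1)\geq\frac1{p-1}-s-\varepsilon$.
\end{lemm}

\begin{proof}
The congruence $\Tr\equiv(\sigma-1)^{p-1}$ modulo $p\Z[\sigma]$ gives $\delta\geq(p-1)s$. If $f\notin M$ has minimal polynomial $P$, then $\Tr(f^{p-1}/P'(f))=1$ and $v(P'(f))=(p-1)v(\sigma f-f)$. This gives the reverse inequality.

Now choose $f$ with $\Tr f=1$ and $v(f)\geq-\delta-\varepsilon$, and put $u=\sum_{i=0}^{p-1}\zeta^{-i}\sigma^if$. Then $\sigma u=\zeta u$. Factoring the polynomials $\sum\zeta^{-i}X^i$ and $\sum X^i$, we find
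\[
 u-1=(\zeta-1)\,\sigma\prod_{\eta\in\mu_p\setminus\{1,\zeta\}}(\sigma-\eta)\,f .
\]
Each operator $\sigma-\eta$ raises valuations by at least $s$, whence the estimate.
\end{proof}

For discretely valued fields, the next inequality is due to Hyodo~\cite{Hyodo}.

\begin{lemm}\label{le:hyodo}
Let $M_2/M$ be cyclic of degree $p^2$, with intermediate field $M_1$. Put $s_1=s(M_1/M)$ and $s_2=s(M_2/M_1)$. Then
\[
 s_2\geq s_1/p+\min\big(1/p,\,(p-1)s_1\big).
\]
\end{lemm}

\begin{proof}
The right-hand side is at most $1/(p-1)$, so we may assume that $w=\frac1{p-1}-s_2-\varepsilon$ is positive for small $\varepsilon>0$. Let $\gamma$ generate the Galois group. By Lemma~\ref{le:degp}, there is $u\in M_2$ with $\gamma^pu=\zeta u$ and $v(u-1)\geq w$. The elements $b=u^p$ and $c=\gamma u/u$ lie in $M_1$. They satisfy $v(b-1)\geq pw$ and $\Nm_{M_1/M}(c)=\zeta$. Moreover,
\[
 \prod_{\eta\in\mu_p}(c-\eta)=c^p-1=(\gamma-1)(b-1)/b
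\]
has valuation at least $pw+s_1$. Hence $c=\eta(1+z)$ for some $\eta\in\mu_p$, with $v(z)\geq w'=w+s_1/p$, and $\Nm(1+z)=\zeta$.

The difference $\Nm(1+z)-1-\Nm(z)$ is a sum of traces of non-empty products of conjugates of $z$. Therefore
\[
 \tfrac1{p-1}=v(\zeta-1)\geq\min\big(pw',\,w'+(p-1)s_1\big).
\]
We substitute the value of $w'$ and let $\varepsilon$ tend to $0$.
\end{proof}

\begin{prop}\label{pr:descent}
Let $\lambda:\GG_M\to\Zp$ be a continuous homomorphism whose class in $\HH^1(M,C)$ is zero. Let $M_\infty$ be the fixed field of its kernel. If $\hat M_\infty$ is perfectoid, then so is $M$.
\end{prop}

\begin{proof}
We may assume that $M_\infty=\bigcup M_n$ is a $\Zp$-extension. Put $\delta_n=\delta(M_{n+1}/M_n)\in[0,1]$. The two lemmas give
\[
 \delta_{n+1}\geq\min\big((p-1+1/p)\,\delta_n,\ 1-(1-\delta_n)/p\big).
\]
Suppose that some $\delta_n$ is positive. The sequence then grows geometrically until it reaches $1/p$, and from there on $1-\delta_{n+1}\leq(1-\delta_n)/p$. Thus $\sum(1-\delta_n)$ converges. The normalised traces $p^{-n}\Tr_{M_n/M}$ are therefore uniformly bounded, and extend to a continuous Galois-invariant projection $\hat M_\infty\to M$. But $\lambda(g)=gz-z$ for some $z\in\hat M_\infty$, and applying the projection gives $\lambda=0$, a contradiction. Hence all the $\delta_n$ vanish.

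Let $a\in M^\times$. As $\hat M_\infty$ is perfectoid, there are $n$ and $b\in M_n$ with $v(b^p/a-1)\geq1$. Then $v(gb/b-1)\geq1/p$ for all $g\in\GG_M$. Since the $\delta_i$ vanish, there is $f\in M_n$ with $\Tr_{M_n/M}f=1$ and $v(f)\geq-1/(2p)$. The element $b'=\Tr_{M_n/M}(fb)$ of $M$ satisfies $v(b'/b-1)\geq1/(2p)$, and so
\[
 v(b'^p/a-1)\geq1/2 .
\]
Consequently the value group of $M$ is $p$-divisible. Applying the estimate to $a\in\OO_M$ and then to $a-b'^p$, we see that the Frobenius of $\OO_M/p$ is surjective.
\end{proof}

\subsection{The bound}

\begin{theo}\label{th:cd}
Let $X$ be a smooth $K$-variety, and let $x\in X(M)$. Assume that $M$ is the completion of an algebraic extension of $K(x)$. Let $r$ be the rank of $h_x$ over $M^\cyc$.
\begin{enumerate}
\item We have $\cd_pM\leq r+2$.
\item If $r=0$ and $C(j)^{\GG_M}\neq0$ for some $j\neq0$, then $\cd_pM\leq1$.
\end{enumerate}
\end{theo}

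\begin{proof}
We may assume that $\mu_{2p}\subset M$. Choose étale coordinates near $x$ whose values $t_1,\dots,t_d$ at $x$ are units of $\OO_M$. Their Kummer classes are the coordinates of $h_x$. We number them so that, over $M^\cyc$, the first $r$ classes span the others.

Let $M^{(i)}$ be the completion of $M^\cyc(t_1^{1/p^\infty},\dots,t_i^{1/p^\infty})$. The field $M^{(d)}$ is the completion of an algebraic extension of a completed residue field of the perfectoid torus over $\Qp^\cyc$. So it is perfectoid~\cite[Corollary~6.7, Theorem~3.7]{Scholze12}. For $i\geq r$, the Kummer character of $t_{i+1}$ vanishes in $\HH^1(M^{(i)},C)$. By Proposition~\ref{pr:descent} and descending induction, $M^{(r)}$ is perfectoid. The Hochschild-Serre spectral sequence now gives $\cd_pM^\cyc\leq r+1$ and $\cd_pM\leq r+2$.

In case ii), the field $M^\cyc$ is perfectoid. It contains an element $\tau\neq0$ on which $\GG_M$ acts by $\chi^{-j}$, where $\chi$ is the cyclotomic character. Choose $a$ close to $\tau$ in some $M'=M(\mu_{p^n})$. On $\GG_{M'}$, the character $-j\log\chi$ is the coboundary of $\log(\tau/a)$. By Proposition~\ref{pr:descent}, $M'$ is perfectoid, and $\cd_pM=\cd_pM'\leq1$.
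\end{proof}

\section{Points of the universal cover}\label{s:cover}

Throughout this section, $A$ is an Abelian variety over $K$. Its universal cover is perfectoid over $\Cp$~\cite{BGH}, but not over $K$. We describe the points to which Theorem~\ref{th:cd}~ii) does not apply.

\subsection{The Frobenius}

We use the following result~\cite[Theorem~2.4]{PR}.

\begin{theo}[Pink \& Rössler]\label{th:PR}
Let $\Psi$ be an endomorphism of an Abelian variety over an algebraically closed field of characteristic $0$. Assume that no eigenvalue of $\Psi$ on the Lie algebra is a root of unity. Then every closed subvariety $W$ with $\Psi(W)=W$ is a finite union of cosets.
\end{theo}

\begin{lemm}\label{le:frob}
Assume that $A$ extends to a semi-Abelian scheme $\cA$ over $\OO_K$. Let $u=(u_n)\in\tilde A(C)$ be such that $u_n\in\cA(\OO_C)$ for all $n$. Then the Zariski closure in $A_{\Kb}$ of the point $[u]\in A(\BdR)$ is a coset.
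\end{lemm}

\begin{proof}
For $a\geq1$, let $\cA_a$ be the kernel of $\cA(R)\to\cA(R/I^a)$. As $p\in I$, we have $p\cA_a\subset\cA_{a+1}$. By smoothness, $u_n$ has a lift $\hat u_n\in\cA(R)$. The limits $w_n=\lim_ip^i\hat u_{n+i}$ exist in $\cA(R)$, they lift the $u_n$, and $pw_{n+1}=w_n$. Since $\cA(R)$ has bounded image in each $A(\B_j)$, we have $w_0=[u]$.

The Frobenius endomorphism of $\cA_k$ is killed by a monic polynomial $P\in\Z[T]$ whose complex roots have absolute value $q^{1/2}$ or $q$. On $\cA(R/\pi)$ this endomorphism agrees with $\varphi$. Thus $P(\varphi)w_n\in\cA_1$ for all $n$. It follows that $P(\varphi)w_0=p^nP(\varphi)w_n$ lies in every $\cA_a$, hence is zero.

Let $e=\deg P$, and let $\Psi$ be the endomorphism of $A^e$ given by the companion matrix of $P$. The point
\[
 w=(w_0,\varphi w_0,\dots,\varphi^{e-1}w_0)\in A^e(\operatorname{Frac}R)
\]
satisfies $\varphi w=\Psi w$. Since $\varphi$ is $K$-linear, $w$ and $\varphi w$ have the same Zariski closure $W$ over $K$. So $\Psi(W)=W$, and $W_{\Kb}$ is a finite union of cosets by Theorem~\ref{th:PR}. The Zariski closure of $[u]$ over $\Kb$ is an irreducible component of the first projection of $W_{\Kb}$.
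\end{proof}

\subsection{Cosets}

Lemma~\ref{le:frob} concerns integral points. We reduce to this case by means of the difference map $(z_i)_i\mapsto(z_i-z_0)_i$, a variant of the map used by Faltings and by Zhang in Diophantine geometry.

\begin{prop}\label{pr:coset}
Let $X\subset A$ be a closed subvariety. Let $y=(y_n)\in\tilde A(C)$ be such that $y_n\in A(M)$ for all $n$ and $y_0\in X(M)$. Assume that $C(j)^{\GG_M}=0$ for all $j\geq1$. Let $Z\subset A_{\Cp}$ be the Zariski closure of $y_0\in A(C)$, and let $B$ be the Abelian subvariety generated by $Z-Z$. Then $y_0+B_C\subset X_C$.
\end{prop}

\begin{proof}
Let $f$ be a function defined over $K$ near $y_0$ and vanishing on $X$. Then $f([y])$ is a $\GG_M$-invariant element of the maximal ideal of $\BdR^+$. It is zero by hypothesis. Hence
\begin{equation}\label{eq:inX}
 [y]\in X(\BdR^+).
\end{equation}
From now on we only use~\eqref{eq:inX}. Abelian subvarieties of $A_{\Cp}$ are defined over $\Kb$. So we may enlarge $K$ and assume that $B$ is defined over $K$ and that $A$ has split semi-stable reduction. Let $\cA$ be the identity component of its Néron model.

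Fix $s>\dim X$. Over an algebraically closed valued field, the tensor norm on the tensor product of two valued extensions is multiplicative~\cite{BenYaacov,Poineau}. Hence there are a complete algebraically closed field $C'$ and isometric $\Cp$-embeddings $\tau_0,\dots,\tau_s:C\to C'$ with linearly disjoint images. The point $(\tau_0y_0,\dots,\tau_sy_0)$ is then Zariski dense in $Z^{s+1}$. Put
\[
 u=(\tau_1y-\tau_0y,\dots,\tau_sy-\tau_0y)\in\tilde A(C')^s .
\]

We claim that $\tau_iy_n-\tau_0y_n\in\cA(\OO_{C'})$ for all $i$ and $n$. Indeed, Raynaud's uniformisation~\cite[\S1]{BL} writes $A(C)$ as a quotient of $G(C)$, for a semi-Abelian variety $G$. It identifies $\cA(\OO_C)$ with the kernel of a valuation homomorphism from $G(C)$ to a real vector space. This homomorphism is compatible with isometric embeddings. So it takes the same value on the images under $\tau_i$ and $\tau_0$ of a lift of $y_n$, which proves the claim.

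By Lemma~\ref{le:frob}, the Zariski closure $Q\subset A^s_{\Kb}$ of $[u]$ is a coset. It contains the reduction $\theta([u])$, so $Q_{\Cp}$ contains $(z_1-z_0,\dots,z_s-z_0)$ for all $z_0,\dots,z_s\in Z$. In particular $0\in Q$, so $Q$ is an Abelian subvariety, and $Q\supset B^s$.

Let $X^\circ\subset X_{\Kb}$ be the open set of points $z$ such that $z+B\not\subset X$. Consider
\[
 Y=\{(z,a)\in X_{\Kb}\times Q\ :\ z+a_i\in X^\circ\text{ for }1\leq i\leq s\}.
\]
The fibre through $(z,a)$ of the map $Y\to X_{\Kb}\times(Q/B^s)$ embeds in the product of the $s$ sets $\{b\in B: z+a_i+b\in X\}$. Each of them is a proper closed subset of $B$. Therefore $Y$ is empty or
\[
 \dim Y\leq\dim X+\dim Q-s<\dim Q .
\]
If $y_0$ were in $X^\circ(C)$, then all the $\tau_i[y]$ would lie in $X^\circ(\BdR^+(C'))$ by~\eqref{eq:inX}. Then $(\tau_0[y],[u])$ would be a point of $Y$ above the generic point of $Q$, which is impossible. Hence $y_0\notin X^\circ(C)$.
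\end{proof}

\subsection{Divisible points over algebraic extensions}

If $L$ is an algebraic extension of $K$, then $\Br(\hat L)=\Br(L)$. By local class field theory, this group has non-zero $p$-torsion if and only if the supernatural number $[L:K]$ has finite $p$-part.

\begin{lemm}\label{le:divisible}
Assume that $\Br(L)[p]\neq0$. Let $A'$ be an Abelian variety over $L$. Then every point $y\in\bigcap_np^nA'(\hat L)$ is a torsion point of order prime to $p$.
\end{lemm}

\begin{proof}
After enlarging $K$ inside $L$, we may assume that $A'$ is defined over $K$ and that every finite subextension $F$ of $L/K$ has degree prime to $p$. For a small lattice $\mathfrak{l}\subset\Lie A'$, the exponential identifies $U=\mathfrak{l}\otimes_{\OO_K}\OO_{\hat L}$ with an open subgroup of $A'(\hat L)$. As $A'(L)$ is dense, we have $A'(\hat L)=A'(L)+U$.

The normalised traces $A'(L)\to A'(F)\otimes\Z_{(p)}$ and $U\to\mathfrak{l}\otimes\OO_F$ agree on $A'(L)\cap U$. So they define a homomorphism
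\[
 t_F:A'(\hat L)\to A'(F)\otimes\Z_{(p)} .
\]
The target is a finitely generated $\Zp$-module, hence $t_F(y)=0$ for all $F$.

Write $y=a+u$ with $u\in U$ and $a\in A'(F)$ for some $F$. Then $a+t_F(u)$ is killed by an integer $e$ prime to $p$, so $ey\in U$. On $U$, the maps $t_F$ converge pointwise to the identity. Hence $ey=0$.
\end{proof}

\section{Universal norms of algebraic cycles}\label{s:norms}

We now connect universal norms with the residue fields of a tower, and prove the results of the introduction.

\subsection{Cycle classes}\label{ss:cycles}

For a proper $K$-scheme $X$, we put
\[
 \HH_{2m}(X)=\Hom\big(\HH^{2m+2}(X,\Qp/\Zp(m+1)),\Qp/\Zp\big).
\]
This compact $\Zp$-module is covariant in $X$. If $Z$ is smooth and proper of dimension $m$, the trace to $\HH^2(K,\Qp/\Zp(1))=\Qp/\Zp$ defines an element $[Z]\in\HH_{2m}(Z)$. We let $\Cyc_m(X)$ be the closed subgroup of $\HH_{2m}(X)$ generated by the $f_*[Z]$, for all such $Z$ and all $f:Z\to X$. For smooth $X$, this agrees with the definition of the introduction, by Poincaré and Tate duality and resolution of singularities.

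Let $X_\infty$ be a tower. The Berkovich spaces $|X_n^\an|$ are compact Hausdorff, and we denote their inverse limit by $|X_\infty|$. For $x=(x_n)\in|X_\infty|$, let $M_x$ be the completion of the union of the completed residue fields of the $x_n$. We say that $x$ is \emph{finite} if $M_x$ is finite over $K$, and we write $\Sigma(X_\infty)$ for the set of finite points. A finite point has a class in $\UN_0(X_\infty)$, namely the image of $[\operatorname{Spec}M_x]$.

For $\alpha\in\HH^2(X_n,\mu_{p^a})$, we denote by $\alpha(x)$ its image in $\HH^2(M_x,\mu_{p^a})=\Br(M_x)[p^a]$.

\subsection{Localisation on the Berkovich space}

The combination of stalkwise information with a bound on the topological dimension is also how He~\cite{He24} proves vanishing results for completed cohomology.

\begin{prop}\label{pr:leray}
Let $X_\infty$ be a tower, and put $\Sigma=\Sigma(X_\infty)$.
\begin{enumerate}
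\item If $\cd_pM_x\leq m+1$ for all $x\in|X_\infty|$, then $\UN_m(X_\infty)=0$.
\item If $\alpha\in\HH^2(X_n,\mu_{p^a})$ satisfies $\alpha(x)=0$ for all $x\in|X_\infty|$, then $\alpha$ is orthogonal to $\UN_0(X_\infty)$.
\item Assume that the $X_n$ are curves, and that $\Br(M_x)[p]=0$ for all $x\notin\Sigma$. Assume also that $\Sigma$ is finite or equal to $\varprojlim X_n(K)$. Then $\Zp[[\Sigma]]\simeq\UN_0(X_\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Lambda=\Z/p^a(m+1)$, and let $X$ be a proper $K$-scheme. Let $\RR^j_X$ be the higher direct images of $\Lambda$ from the étale site of $X^\an$ to the space $|X^\an|$. We use three results of Berkovich~\cite[7.1.4, 4.2.4, 1.2.18]{Berkovich}. First, $X$ and $X^\an$ have the same cohomology with coefficients in $\Lambda$. Second, the stalks of $\RR^j_X$ are the Galois cohomology groups of the completed residue fields. Third, $|X^\an|$ has cohomological dimension at most $\dim X$. We obtain a spectral sequence, functorial in $X$,
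\[
 \HH^i(|X^\an|,\RR^j_X)\Longrightarrow\HH^{i+j}(X,\Lambda).
\]
The resulting filtration $F^\bullet$ on the abutment satisfies $F^{i}=0$ for $i>\dim X$.

Let $\RR^j$ be the direct limit of the pull-backs to $|X_\infty|$ of the $\RR^j_{X_n}$. Its stalk at $x$ is $\HH^j(M_x,\Lambda)$. By continuity of the cohomology of compact Hausdorff spaces~\cite[II.14]{Bredon}, the limit of the spectral sequences is
\begin{equation}\label{eq:ss}
 \HH^i(|X_\infty|,\RR^j)\Longrightarrow\varinjlim_n\HH^{i+j}(X_n,\Lambda).
\end{equation}

In case i), $\RR^j=0$ for $j\geq m+2$. By~\eqref{eq:ss}, any class $\alpha\in\HH^{2m+2}(X_n,\Lambda)$ belongs to $F^{m+1}$ at some level $n'\geq n$. Its pull-back to any $m$-dimensional $Z\to X_{n'}$ is therefore zero. So $\alpha$ is orthogonal to $\Cyc_m(X_{n'})$, and hence to $\UN_m(X_\infty)$. As $n$, $a$ and $\alpha$ are arbitrary, this module vanishes.

In case ii), take $m=0$. The image of $\alpha$ in $\HH^0(|X_\infty|,\RR^2)$ is zero. So $\alpha$ belongs to $F^1$ at some level, and we conclude in the same way.

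In case iii), the set $\Sigma$ is profinite and closed in $|X_\infty|$. The sheaf $\RR^2$ is supported on $\Sigma$, and the local invariants identify its restriction with the constant sheaf $p^{-a}\Z/\Z$. This is clear if $\Sigma$ is finite. Otherwise, the map from the constant sheaf $\Br(K)[p^a]$ is an isomorphism on the stalks at $\Sigma$. Since the spaces have dimension at most $1$, the edge maps of~\eqref{eq:ss} give a surjection onto the group of locally constant functions,
\[
 \varinjlim_n\HH^2(X_n,\Qp/\Zp(1))\to\mathcal{C}(\Sigma,\Qp/\Zp).
\]
By ii), its kernel is orthogonal to $\UN_0(X_\infty)$. Dually, $\Zp[[\Sigma]]$ injects into $\varprojlim\HH_0(X_n)$, and its image contains $\UN_0(X_\infty)$. This image is topologically generated by the classes of finite points, so it equals $\UN_0(X_\infty)$.
\end{proof}

\subsection{Subvarieties of Abelian varieties}

Let $X\subset A$ and $X_n=[p^n]^{-1}(X)$ be as in Theorem~\ref{th:main}. A point $x\in|X_\infty|$ gives a sequence $y=(y_n)$ with $y_n\in X_n(M_x)$ and $py_{n+1}=y_n$. By Lemma~\ref{le:divisible}, $x$ is finite if and only if all the $y_n$ are torsion points of order prime to $p$. Thus $\Sigma(X_\infty)$ is the set $\Sigma$ of Theorem~\ref{th:main}.

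\begin{lemm}\label{le:torsors}
Let $B$ be an Abelian variety over a field $F$ of characteristic $0$. Let $(Z_n)$ be a sequence of $B$-torsors, with maps $Z_{n+1}\to Z_n$ compatible with $[p]:B\to B$. Then $\Br(F)[p^a]\simeq\varinjlim_n\HH^2(Z_n,\mu_{p^a})$.
\end{lemm}

\begin{proof}
On the geometric cohomology of degree $i$, the transition maps are multiplication by $p^i$. So only the row $i=0$ of the Hochschild-Serre spectral sequence survives in the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $x\in|X_\infty|$, with residue field $M=M_x$ and associated sequence $y$. We saw in \S\ref{ss:lift} that $h_{y_0}=0$ for the smooth variety $A$. Theorem~\ref{th:cd}~i) gives $\cd_pM\leq2$. Assertion i) follows from Proposition~\ref{pr:leray}~i).

\emph{Points with non-zero Brauer group.} Assume that $\Br(M)[p]\neq0$. By Theorem~\ref{th:cd}~ii), we have $C(j)^{\GG_M}=0$ for all $j\geq1$. Let $B$ be the Abelian subvariety of Proposition~\ref{pr:coset}, and put $L=M\cap\Kb$. The map $\GG_M\to\GG_L$ is surjective, and $B$ is canonically attached to $y_0$. So $B$ is defined over $L$.

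Let $\bar y_n$ be the image of $y_n$ in $A/B$. By the definition of $B$, the point $\bar y_0$ is defined over $\Cp$. Hence so are all the $\bar y_n$. They are fixed by $\GG_M$, so they lie in $(A/B)(\hat L)$. Let $Z_n\subset A_{\hat L}$ be the fibre above $\bar y_n$. It is a $B$-torsor which contains $y_n$. By Proposition~\ref{pr:coset} we have $Z_0\subset X_{\hat L}$, and therefore $Z_n\subset(X_n)_{\hat L}$.

\emph{Generation.} Let $\alpha\in\HH^2(X_n,\mu_{p^a})$ be orthogonal to the classes of the points of $\Sigma$, which means that it vanishes at these points. We claim that $\alpha(x)=0$ for every $x$. Suppose that $\alpha(x)\neq0$, and keep the notation above. By Lemma~\ref{le:torsors}, the restriction of $\alpha$ to the tower $(Z_n)$ is a constant class $\beta\in\Br(\hat L)[p^a]$. It is non-zero, because its image in $\Br(M)$ is $\alpha(x)$.

By Lemma~\ref{le:divisible}, the $\bar y_n$ are then torsion points, all of the same order $e$ prime to $p$. The schemes $Z_n\cap A[e]$ are finite étale over $\hat L$ of degree $e^{2\dim B}$, and $[p]$ induces isomorphisms between them. So their inverse limit has a point over an extension $L'/\hat L$ of degree prime to $p$. This point lies above a point of $\Sigma$, where $\alpha$ vanishes. Thus $\beta$ becomes zero over $L'$. Hence $\beta=0$, a contradiction.

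By Proposition~\ref{pr:leray}~ii), $\alpha$ is orthogonal to $\UN_0(X_\infty)$. By Pontryagin duality, the classes of the points of $\Sigma$ generate $\UN_0(X_\infty)$ topologically.

\emph{Finite generation.} By Raynaud's theorem~\cite{Raynaud}, the irreducible components of the Zariski closure of $\Sigma$ in $X_{\Kb}$ are cosets. Given a geometric point $z$ of $\Sigma$, intersect the components which contain $z$, and let $Y=z+B'$ be the connected component of $z$ in this intersection. Only finitely many cosets $Y$ arise, and the field of definition $K_Y$ of $Y$ is contained in $K(z)$.

The cosets $Y_n=p^{-n}z+B'$ depend only on $Y$, so they form a tower over $K_Y$ which maps to $X_\infty$. The class of $z$ comes from $\varprojlim\HH_0(Y_n)$, which is isomorphic to $\Zp$ by Lemma~\ref{le:torsors}. All the classes therefore lie in a finitely generated $\Zp$-module. This proves ii).

\emph{Curves.} Let $X$ be a curve of genus at least $2$. It contains no coset of positive dimension, so $\Sigma$ is finite. If $\Br(M)[p]\neq0$, then $B=0$ and $M=\hat L$, and $x\in\Sigma$ by Lemma~\ref{le:divisible}. Assertion iii) follows from Proposition~\ref{pr:leray}~iii).
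\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:kummer}]
The curves $X_n$ are geometrically connected and contain the origin. So $\Pic(X_n)=\Z\oplus J_n(K)$, where $J_n$ is the Jacobian of $X_n$. By Theorem~\ref{th:main}~iii), the inverse limit of the $p$-adic completions of the $J_n(K)$ is free of rank $\#\Sigma-1$ over $\Zp$. By Tate duality, its Pontryagin dual is $\varinjlim\HH^1(K,J_n)[p^\infty]$, which is the cokernel of the Kummer map.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:index}]
The degree map $\Cyc_0(X_n)\to\Zp$ has image $\ind(X_n)\Zp$. By compactness, the image of $\UN_0(X_\infty)$ is the intersection of these ideals. By Theorem~\ref{th:main}~ii), it is also the ideal generated by the degrees of the points of $\Sigma$.
\end{proof}

\begin{rema}
Corollary~\ref{co:index} also covers twisted towers. A class $\xi\in\HH^1(K,T_p(A))$, that is, a section of the geometrically pro-$p$ fundamental group of $A$, defines coverings $A_{n,\xi}\to A$. Suppose that the indices of their restrictions to $X$ have bounded $p$-part. Then the classes of the torsors $A_{n,\xi}$ form a torsion element of $T_p\HH^1(K,A)$, so they vanish. Thus $\xi$ is the Kummer class of some $a\in A(K)$. The corollary, applied to $X-a$, shows that $a$ lies on a translate of $X$ by a torsion point of order prime to $p$. So, over a finite extension of $K$, the section $\xi$ comes from a point of $X$.
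\end{rema}

\subsection{Non-split Cartan modular curves}

Let $X_n=X_n^{\mathrm{ns}}$. Away from the cusps, $X_n$ classifies elliptic curves $E$ with a full level $N$ structure and a ring homomorphism $\OO/p^n\to\End(E[p^n])$.

Let $S'$ be the set of triples $(\bar E,\nu,\iota)$, where $(\bar E,\nu)$ is a supersingular elliptic curve with full level $N$ structure and $\iota:\OO\to\End(\bar E[p^\infty])\simeq\OO_{D_p}$ is a ring homomorphism. The group $\OO_{D_p}^\times$ has two orbits on the set of such $\iota$. Both are open, with stabiliser $\OO^\times$. By Deuring's description of the supersingular points, $S'\simeq S\sqcup S$.

The deformation space of $\bar E$ is $\operatorname{Spf}W(k)[[u]]$, and the locus where $\iota$ lifts is a section over $W(k)$~\cite{Gross}. This \emph{canonical lift} gives an injection $S'\to\varprojlim X_n(K)$. It is equivariant for the continuous action of $\OO_{D_p}^\times$ on the Lubin-Tate tower. Hence it is continuous, and it is a homeomorphism onto its image.

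\begin{lemm}\label{le:modular}
If $x\in|X_\infty|$ is not in the image of $S'$, then $\Br(M_x)[p]=0$.
\end{lemm}

\begin{proof}
Put $M=M_x$. Suppose first that $x$ lies above a cusp. By the theory of the Tate curve, the geometric points of the tower above that cusp form the set $U\backslash\GL_2(\Zp)/\OO^\times$, where $U$ is the upper unipotent subgroup. The Galois group acts through $\operatorname{diag}(\chi,1)$. The only element of $\OO^\times$ with an eigenvalue equal to $1$ is the identity. So $\chi$ is trivial on $\GG_M$. Thus $M$ is the completion of an algebraic extension of $K(\mu_{p^\infty})$, and $\Br(M)[p]=0$.

Otherwise, $x$ gives an elliptic curve $E$ over $M$ and a $\GG_M$-equivariant action of $\OO$ on $T_p(E)$. Let $\ell=\Lie E\otimes C(1)$ be the line in~\eqref{eq:HT}.

Suppose that $b\ell\not\subset\ell$ for some $b\in\OO$. Then $T_p(E)\otimes C=\ell\oplus b\ell$, so~\eqref{eq:HT} splits equivariantly. The Kodaira-Spencer map is an isomorphism, hence $h_{x_0}=0$ over $M$ by Proposition~\ref{pr:KS}. Moreover $\ell\simeq b\ell\simeq\omega_{E^\vee}\otimes C$, so that $C(1)^{\GG_M}\neq0$. Theorem~\ref{th:cd}~ii) gives $\cd_pM\leq1$.

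Suppose finally that $\ell$ is stable under $\OO$. Then $\ell$ is not defined over $\Qp$, so $E_C$ has good supersingular reduction. Hence $x_0$ lies in the residue disc of some pair $(\bar E,\nu)$. We use two theorems of Scholze and Weinstein~\cite[Theorems~A and~B]{SW}. A $p$-divisible group over $\OO_C$ is equivalent to its Tate module together with the Hodge-Tate subspace, so $\OO$ acts on $E[p^\infty]$ over $\OO_C$. The Dieudonné functor over $\OO_C/p$ is fully faithful up to isogeny, so the quasi-endomorphisms of the isoclinic group $\bar E[p^\infty]$ over $\OO_C/p$ are those defined over $k$. The action of $\OO$ therefore lifts some $\iota:\OO\to\OO_{D_p}$. So $x$ is the canonical lift of $(\bar E,\nu,\iota)$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:modular}]
The Brauer group of a finite extension of $K$ has non-zero $p$-torsion. So Lemma~\ref{le:modular} gives $S'=\varprojlim X_n(K)=\Sigma(X_\infty)$. The isomorphism follows from the same lemma and Proposition~\ref{pr:leray}~iii).

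Identify $\OO_F\otimes\Zp$ with $\OO$. The field $F$ embeds in $D=\End(\bar E)\otimes\mathbf{Q}$. All the homomorphisms $\iota$ are conjugate under $D_p^\times$, and $D^\times$ is dense in $D_p^\times$. So the $\iota$ induced by an embedding $F\to D$ are dense. By the Serre-Tate theorem, their canonical lifts have complex multiplication by an order of $F$ of conductor prime to $p$. The Dirac measures at these Heegner points generate $\Zp[[S']]$ topologically.
\end{proof}

\subsection{Towers of level structures}

\begin{proof}[Proof of Theorem~\ref{th:level}]
Let $x\in|X_\infty|$, and put $M=M_x^\cyc$. By Theorem~\ref{th:cd}~i) and Proposition~\ref{pr:leray}~i), it suffices to show that $h_{x_0}$ has rank at most $c(\Gamma)$ over $M$. By Proposition~\ref{pr:KS} and the hypothesis on the Kodaira-Spencer map, this rank is that of the class of~\eqref{eq:HT}. It is unchanged by a finite extension $M'/M$, because $\HH^1(M',C)=M'\otimes_M\HH^1(M,C)$.

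There is a basis of $T_p(A_{x_0})$ in which $\GG_M$ acts by a homomorphism $\rho$ with values in $\Gamma$. Let $b\in\GL_{2g}(C)$ be a matrix whose first $g$ columns form an $M$-basis of $\Lie A_{x_0}(1)$, and whose last $g$ columns lift an $M$-basis of $\omega_{A_{x_0}^\vee}$. Let $\mathbf{U}$ be the group $\mathbf{U}_W$, where $W$ is spanned by the first $g$ standard vectors. The class of~\eqref{eq:HT} is represented by the cocycle
\[
 \sigma\mapsto b^{-1}\rho(\sigma)\,\sigma(b)\in\mathbf{U}(C).
\]

In particular, the locally closed subvariety $\mathbf{G}\,b\,\mathbf{U}$ of $\GL_{2g,C}$ is stable under $\GG_M$. So it is defined over $C^{\GG_M}=M$. After a finite extension of $M$, it has a rational point $b_0$. Modifying the lifts, we may assume that $b\in\mathbf{G}(C)\,b_0$. The cocycle then takes its values in $b_0^{-1}\mathbf{G}b_0\cap\mathbf{U}$. This is a vector subgroup of $\mathbf{U}$, defined over $M$, of dimension at most $c(\Gamma)$. The entries of the cocycle therefore span an $M$-vector space of dimension at most $c(\Gamma)$.
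\end{proof}

\begin{rema}
The bound can be attained. Let $X$ be a compact quaternionic Shimura curve over $\mathbf{Q}$, for an algebra split at $p$, and let $\Gamma=\GL_2(\Zp)$ be embedded diagonally in $\GL_4(\Zp)$. Then $c(\Gamma)=1$. The quaternionic multiplication gives a section of the tower, whose class in $\UN_1(X_\infty)$ is non-zero.
\end{rema}

\begin{thebibliography}{99}
\small
\bibitem{BenYaacov} I.~Ben Yaacov. Tensor products of valued fields. \emph{Bull. Lond. Math. Soc.} 47, 2015.
\bibitem{Berger} L.~Berger. Représentations de de Rham et normes universelles. \emph{Bull. Soc. Math. France} 133, 2005.
\bibitem{Berkovich} V.~Berkovich. Étale cohomology for non-Archimedean analytic spaces. \emph{Publ. Math. IHÉS} 78, 1993.
\bibitem{BGH} C.~Blakestad, D.~Gvirtz-Chen, B.~Heuer, D.~Shchedrina, K.~Shimizu, P.~Wear and Z.~Yao. Perfectoid covers of abelian varieties. arXiv:1804.04455.
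\bibitem{BL} S.~Bosch and W.~Lütkebohmert. Degenerating abelian varieties. \emph{Topology} 30, 1991.
\bibitem{Bredon} G.~Bredon. \emph{Sheaf theory}, second edition. Springer, 1997.
\bibitem{BKNO} A.~Burungale, S.~Kobayashi, K.~Nakamura and K.~Ota. A local sign decomposition for symplectic self-dual Galois representations of rank two. Preprint, 2025.
\bibitem{BKO} A.~Burungale, S.~Kobayashi and K.~Ota. Rubin's conjecture on local units in the anticyclotomic tower at inert primes. \emph{Ann. of Math.} 194, 2021.
\bibitem{CG} J.~Coates and R.~Greenberg. Kummer theory for abelian varieties over local fields. \emph{Invent. Math.} 124, 1996.
\bibitem{Colmez} P.~Colmez. Périodes $p$-adiques des variétés abéliennes. \emph{Math. Ann.} 292, 1992.
\bibitem{Faltings} G.~Faltings. Hodge-Tate structures and modular forms. \emph{Math. Ann.} 278, 1987.
\bibitem{FF} L.~Fargues and J.-M.~Fontaine. Courbes et fibrés vectoriels en théorie de Hodge $p$-adique. \emph{Astérisque} 406, 2018.
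\bibitem{Gross} B.~Gross. On canonical and quasi-canonical liftings. \emph{Invent. Math.} 84, 1986.
\bibitem{He24} T.~He. Perfectoidness via Sen theory and applications to Shimura varieties. arXiv:2407.14488.
\bibitem{He25} T.~He. The $p$-adic Galois cohomology of valuation fields. arXiv:2502.14858.
\bibitem{Hida} H.~Hida. Limit Mordell-Weil groups and their $p$-adic closure. \emph{Doc. Math.}, extra volume, 2015.
\bibitem{Howard} B.~Howard. Variation of Heegner points in Hida families. \emph{Invent. Math.} 167, 2007.
\bibitem{Howe} S.~Howe. The spectral $p$-adic Jacquet-Langlands correspondence and a question of Serre. \emph{Compos. Math.} 158, 2022.
\bibitem{Hrushovski} E.~Hrushovski. The Manin-Mumford conjecture and the model theory of difference fields. \emph{Ann. Pure Appl. Logic} 112, 2001.
\bibitem{Hyodo} O.~Hyodo. Wild ramification in the imperfect residue field case. \emph{Adv. Stud. Pure Math.} 12, 1987.
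\bibitem{KP} D.~Kohen and A.~Pacetti. Heegner points on Cartan non-split curves. arXiv:1403.7801.
\bibitem{Lichtenbaum} S.~Lichtenbaum. Duality theorems for curves over $p$-adic fields. \emph{Invent. Math.} 7, 1969.
\bibitem{Loeffler} D.~Loeffler. Spherical varieties and norm relations in Iwasawa theory. \emph{J. Théor. Nombres Bordeaux} 33, 2021.
\bibitem{Mazur} B.~Mazur. Rational points of abelian varieties with values in towers of number fields. \emph{Invent. Math.} 18, 1972.
\bibitem{Mochizuki} S.~Mochizuki. The local pro-$p$ anabelian geometry of curves. \emph{Invent. Math.} 138, 1999.
\bibitem{OpenAI} OpenAI. The $p$-adic section conjecture. Preprint, September 2026, github.com/openai/math.
\bibitem{PerrinRiou} B.~Perrin-Riou. Représentations $p$-adiques et normes universelles I. Le cas cristallin. \emph{J. Amer. Math. Soc.} 13, 2000.
\bibitem{PR} R.~Pink and D.~Rössler. On Hrushovski's proof of the Manin-Mumford conjecture. \emph{Proceedings of the ICM (Beijing, 2002)}, vol.~I. arXiv:math/0212408.
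\bibitem{Poineau} J.~Poineau. Les espaces de Berkovich sont angéliques. \emph{Bull. Soc. Math. France} 141, 2013.
\bibitem{Pon20} G.~Ponsinet. Universal norms and the Fargues-Fontaine curve. arXiv:2010.02292.
\bibitem{Pon24} G.~Ponsinet. Bloch-Kato groups over perfectoid fields and Galois theory of $p$-adic periods. arXiv:2412.00227.
\bibitem{Raynaud} M.~Raynaud. Sous-variétés d'une variété abélienne et points de torsion. In \emph{Arithmetic and geometry}, vol.~I. Birkhäuser, 1983.
\bibitem{Saidi} M.~Saïdi. Arithmetic of $p$-adic curves and sections of geometrically abelian fundamental groups. \emph{Math. Z.}, doi:10.1007/s00209-020-02553-1.
\bibitem{Scholze12} P.~Scholze. Perfectoid spaces. \emph{Publ. Math. IHÉS} 116, 2012.
\bibitem{Scholze13} P.~Scholze. $p$-adic Hodge theory for rigid-analytic varieties. \emph{Forum Math. Pi} 1, 2013.
\bibitem{SW} P.~Scholze and J.~Weinstein. Moduli of $p$-divisible groups. \emph{Camb. J. Math.} 1, 2013.
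\bibitem{Serre65} J.-P.~Serre. Sur la dimension cohomologique des groupes profinis. \emph{Topology} 3, 1965.
\bibitem{SerreMW} J.-P.~Serre. \emph{Lectures on the Mordell-Weil theorem}. Vieweg, 1989.
\end{thebibliography}

\end{document}
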